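\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\intr}{\mathit{int}}
\newcommand{\Int}{\mathit{Int}}
\newcommand{\Dom}{\mathit{Dom}}
\newcommand{\EL}{\mathit{EL}_{\intr}}
\newcommand{\PAL}{\mathit{PAL}_{\intr}}
\newcommand{\APAL}{\mathit{APAL}_{\intr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\br}[1]{[\![#1]\!]}

\title{Completeness for announcements on topological spaces\\ by structural induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the multi-agent topological logic of arbitrary announcements of van Ditmarsch, Knight and \"Ozg\"un is complete. Announcements act on labellings of the canonical model, and the Truth Lemma follows by induction on the structure of formulas, with no complexity measure. One argument covers the logic and its two fragments, and it yields strong completeness already on Alexandrov spaces.
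\end{abstract}

\section{Introduction}

In \cite{moss}, Moss and Parikh model an agent's evidence by a set of states, and the effort of getting better evidence by the shrinking of that set. W\'ang and {\AA}gotnes \cite{wang} treat public announcements as such shrinkings. Bjorndahl \cite{bjorndahl} gives a topological version, where announcing $\phi$ restricts attention to the interior of the truth set of $\phi$. In a relational setting, Balbiani et al.\ \cite{apal} study the logic $\mathit{APAL}$, whose formula $\Box\phi$ says that $\phi$ holds whatever is announced.

Van Ditmarsch, Knight and \"Ozg\"un \cite{dko,dkojournal} combine these ideas in a multi-agent logic $\APAL$. The main theorem of \cite{dko} is that an infinitary axiomatization of this logic is complete. The proof adapts Balbiani and van Ditmarsch's simplified proof for $\mathit{APAL}$ \cite{simple}. It handles a formula $[\alpha]\phi$ by examining the shape of $\phi$ and rewriting with a reduction axiom. The result is not a subformula of $[\alpha]\phi$, so the induction needs a specially designed order on formulas.

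We prove the same theorem without rewriting. Each point of the canonical model carries a \emph{label}, a maximal theory listing what ought to be true there at present. Initially each point is its own label. An announcement shrinks the domain and changes the labels, and a single calculation shows that the new labels again fit the model. The Truth Lemma is stated for all labellings at once. Its case $[\alpha]\phi$ then needs only the hypothesis for $\alpha$ under the old labels and for $\phi$ under the new ones. We also take the canonical topology to be that of a preorder, so that knowledge and interior are treated together throughout.

Section~\ref{sec:logic} recalls the logic and Section~\ref{sec:ax} its axiomatization. Section~\ref{sec:comp} contains the whole completeness proof, which relies on no outside result. Section~\ref{sec:other} compares it with earlier proofs and says what is borrowed from them.

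\section{The logic $\APAL$}\label{sec:logic}

The language and semantics are those of \cite{dko}. Fix a countable set $\mathit{Prop}$ of variables and a finite non-empty set $\cA$ of agents.

\subsection{Syntax}

\begin{definition}
With $p\in\mathit{Prop}$ and $i\in\cA$, the formulas $\phi$ of $\cL_{\APAL}$ and the \emph{necessity forms} $\xi$ are given by
\begin{align*}
\phi&::=p\mid\neg\phi\mid\phi\wedge\phi\mid K_i\phi\mid\intr(\phi)\mid[\phi]\phi\mid\Box\phi,\\
\xi&::=\sharp\mid\phi\to\xi\mid K_i\xi\mid\intr(\xi)\mid[\phi]\xi.
\end{align*}
The other Boolean connectives are abbreviations, and $\xi(\phi)$ is the result of putting $\phi$ for $\sharp$. The formulas without $\Box$ form $\cL_{\PAL}$, and those that also lack announcements form $\cL_{\EL}$.
\end{definition}

The letter $N$ always stands for one of the \emph{static modalities} $\intr$ and $K_i$ ($i\in\cA$).

\subsection{Structures}

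We write $\Int$ for topological interior. A space is \emph{Alexandrov} if every point has a least open neighbourhood. In such a space $\Int$ commutes with arbitrary intersections.

\begin{definition}\label{def:model}
A \emph{neighbourhood function} on a space $(X,\tau)$ is a partial function $\theta$ that gives each $x\in\Dom(\theta)\subseteq X$ and each $i\in\cA$ an open set $\theta(x)(i)$, such that
\[
x\in\theta(x)(i)\subseteq\Dom(\theta),\qquad y\in\theta(x)(i)\text{ implies }\theta(y)(i)=\theta(x)(i).
\]
Its restriction $\theta|_U$ to $U\in\tau$ has domain $\Dom(\theta)\cap U$ and values $\theta(x)(i)\cap U$.

A \emph{topo-model} $(X,\tau,\Phi,V)$ consists of a non-empty space, a set $\Phi$ of neighbourhood functions closed under restriction to open sets, and a valuation $V:\mathit{Prop}\to\mathcal P(X)$. A \emph{situation} is a pair $(x,\theta)$ with $\theta\in\Phi$ and $x\in\Dom(\theta)$.
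\end{definition}

\subsection{Semantics}

\begin{definition}
Write $\br{\phi}^\theta=\{y\in\Dom(\theta)\mid(y,\theta)\models\phi\}$ and $\theta^\alpha=\theta|_{\Int\br{\alpha}^\theta}$. Truth at a situation has the classical clauses for $\neg$ and $\wedge$, together with
\[
\begin{array}{lcl}
(x,\theta)\models p&\text{iff}&x\in V(p),\\
(x,\theta)\models K_i\phi&\text{iff}&\theta(x)(i)\subseteq\br{\phi}^\theta,\\
(x,\theta)\models\intr(\phi)&\text{iff}&x\in\Int\br{\phi}^\theta,\\
(x,\theta)\models[\alpha]\phi&\text{iff}&x\in\Int\br{\alpha}^\theta\text{ implies }(x,\theta^\alpha)\models\phi,\\
(x,\theta)\models\Box\phi&\text{iff}&(x,\theta)\models[\psi]\phi\text{ for all }\psi\in\cL_{\PAL}.
\end{array}
\]
A formula is \emph{valid} in a topo-model if it is true at all its situations.
\end{definition}

This recursion runs first over $\cL_{\PAL}$ and then over the full language. The proof of the Truth Lemma will do the same.

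\section{Axiomatization}\label{sec:ax}

\begin{definition}
The system $\APAL$ consists of the axioms and rules in Table~\ref{tab}. The system $\PAL$, in the language $\cL_{\PAL}$, omits (R7) and (DR5). The system $\EL$, in $\cL_{\EL}$, also omits (R1)--(R6) and (DR4). The \emph{theorems} of a system form the least set that contains its axioms and is closed under its rules.
\end{definition}

\begin{table}[ht]
\centering
\begin{tabular}{ll}
(P)&propositional tautologies\\
($N$-K)&$N(\phi\to\psi)\to(N\phi\to N\psi)$\\
($N$-T)&$N\phi\to\phi$\\
($N$-4)&$N\phi\to NN\phi$\\
($K$-5)&$\neg K_i\phi\to K_i\neg K_i\phi$\\
($K_{\intr}$)&$K_i\phi\to\intr(\phi)$\\[.6ex]
(R1)&$[\alpha]p\leftrightarrow(\intr(\alpha)\to p)$\\
(R2)&$[\alpha]\neg\phi\leftrightarrow(\intr(\alpha)\to\neg[\alpha]\phi)$\\
(R3)&$[\alpha](\phi\wedge\psi)\leftrightarrow([\alpha]\phi\wedge[\alpha]\psi)$\\
(R4/5)&$[\alpha]N\phi\leftrightarrow(\intr(\alpha)\to N[\alpha]\phi)$\\
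(R6)&$[\alpha][\beta]\chi\leftrightarrow[\neg[\alpha]\neg\intr(\beta)]\chi$\\
(R7)&$\Box\phi\to[\psi]\phi$, for $\psi\in\cL_{\PAL}$\\[.6ex]
(DR1)&from $\phi$ and $\phi\to\psi$ infer $\psi$\\
(DR2/3)&from $\phi$ infer $N\phi$\\
(DR4)&from $\phi$ infer $[\alpha]\phi$\\
(DR5)&from $\xi([\psi]\chi)$ for all $\psi\in\cL_{\PAL}$ infer $\xi(\Box\chi)$
\end{tabular}
\caption{The system $\APAL$. Here $N$ ranges over $\intr$ and the $K_i$.}\label{tab}
\end{table}

These are the systems of \cite{dko}, with the parallel schemes for $\intr$ and $K_i$ written once. We have corrected one misprint: ($K$-5) is printed there with the consequent $K_i\neg K_i\neg\phi$, which is inconsistent for $\phi=\bot$.

The next proposition is not used in the completeness proof. We include it to show that the class of models we obtain is matched exactly.

\begin{proposition}\label{prop:sound}
$\EL$ and $\PAL$ are sound for all topo-models, and $\APAL$ is sound for Alexandrov topo-models.
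\end{proposition}

\begin{proof}
For each $i$ the sets $\theta(x)(i)$ partition $\Dom(\theta)$ into open sets, so $\Dom(\theta)$ is open too. With the laws of interior, this gives the first six lines of the table and (DR1)--(DR3). For $D=\Int\br{\alpha}^\theta$ we have $\theta|_D\in\Phi$ and
\[
\br{[\alpha]\phi}^\theta=(\Dom(\theta)\setminus D)\cup\br{\phi}^{\theta|_D}.
\]
This gives (DR4) and (R1)--(R5), using for $N=\intr$ that $D\cap\Int A=\Int(D\cap A)$. In (R6), the truth set of $\neg[\alpha]\neg\intr(\beta)$ is the open set $E=\Int\br{\beta}^{\theta|_D}\subseteq D$, so both sides say that $x\in E$ implies $(x,\theta|_E)\models\chi$. Axiom (R7) is immediate.

For (DR5), induction on $\xi$ gives $\br{\xi(\Box\chi)}^\theta=\bigcap_{\psi\in\cL_{\PAL}}\br{\xi([\psi]\chi)}^\theta$ for all $\theta$. The base is the clause for $\Box$. Each constructor of necessity forms commutes with such intersections, in the case of $\intr$ because the space is Alexandrov.
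\end{proof}

In a separate proposition, \cite{dko} asserts that (DR5) is sound on arbitrary spaces. We neither use nor reprove that assertion.

\section{Completeness}\label{sec:comp}

Fix any one of the three systems. The words `formula' and `theorem' refer to that system, and any clause or step about an operator that it lacks is to be skipped.

\subsection{The canonical model}

\begin{definition}
A \emph{theory} is a set of formulas that contains all theorems and is closed under (DR1) and (DR5). It is \emph{maximal} if, for every $\phi$, it contains exactly one of $\phi$ and $\neg\phi$. We write $\Gamma\vdash\phi$ if every theory that includes $\Gamma$ contains $\phi$.
\end{definition}

The theorems form the least theory, so $\emptyset\vdash\phi$ means that $\phi$ is a theorem. Theories are closed under propositional reasoning. Hence membership in a maximal theory $x$ obeys the truth tables. By (R7), and (DR5) with $\xi=\sharp$,
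\begin{equation}\label{eq:box}
\Box\phi\in x\quad\text{iff}\quad[\psi]\phi\in x\text{ for all }\psi\in\cL_{\PAL}.
\end{equation}

\begin{lemma}[Lindenbaum's Lemma]\label{lem:lind}
If $T$ is a theory and $\phi\notin T$, then some maximal theory includes $T$ and omits $\phi$.
\end{lemma}

\begin{proof}
Call $\gamma$ \emph{possible} if $\neg\gamma\notin T$. List as $C_0,C_1,\dots$ the countably many sets of the forms
\[
\{\chi,\neg\chi\}\qquad\text{and}\qquad\{\xi(\Box\chi)\}\cup\{\neg\xi([\psi]\chi)\mid\psi\in\cL_{\PAL}\}.
\]
If $\gamma$ is possible, then each $C_n$ has a member $c$ with $\gamma\wedge c$ possible. For the first form this is propositional. If it failed for the second, $T$ would contain $\gamma\to\neg\xi(\Box\chi)$ and all the formulas $\gamma\to\xi([\psi]\chi)$. As $\gamma\to\xi$ is a necessity form, (DR5) would put $\gamma\to\xi(\Box\chi)$ in $T$, and hence $\neg\gamma$ as well.

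So we can choose possible formulas $\gamma_0=\neg\phi$ and $\gamma_{n+1}=\gamma_n\wedge c_n$ with $c_n\in C_n$. Let
\[
x=\{\chi\mid(\gamma_n\to\chi)\in T\text{ for some }n\}.
\]
This set includes $T\cup\{\neg\phi\}$ and meets every $C_n$. Each $\gamma_n$ implies the earlier ones and is possible, so $x$ is closed under (DR1) and contains no formula together with its negation. Since it meets the sets of the second form, it is therefore closed under (DR5). Since it meets those of the first form, it is maximal.
\end{proof}

Let $X^c$ be the set of maximal theories. For $x\in X^c$ put
\[
Nx=\{\phi\mid N\phi\in x\},\qquad R_N(x)=\{y\in X^c\mid Nx\subseteq y\}.
\]

\begin{lemma}\label{lem:rel}\leavevmode
\begin{enumerate}
\item $N\phi\in x$ iff $\phi\in y$ for all $y\in R_N(x)$.
\item $R_{\intr}$ is a preorder, each $R_{K_i}$ is an equivalence relation, and $R_{\intr}(x)\subseteq R_{K_i}(x)$.
\end{enumerate}
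\end{lemma}

\begin{proof}
(1) Left to right holds by definition. The set $Nx$ contains the theorems by (DR2/3), is closed under (DR1) by ($N$-K), and is closed under (DR5) because $N\xi$ is a necessity form whenever $\xi$ is. So it is a theory, and Lemma~\ref{lem:lind} gives the converse.

(2) Reflexivity follows from ($N$-T), transitivity from ($N$-4), and the inclusion from ($K_{\intr}$). For symmetry, let $y\in R_{K_i}(x)$ and $\phi\notin x$. Then $K_i\neg K_i\phi\in x$ by ($N$-T) and ($K$-5), so $K_i\phi\notin y$. Thus $K_iy\subseteq x$.
\end{proof}

\begin{definition}
The \emph{canonical model} $(X^c,\tau^c,\Phi^c,V^c)$ has
\begin{itemize}
\item $\tau^c=\{U\subseteq X^c\mid R_{\intr}(x)\subseteq U\text{ for all }x\in U\}$;
\item $\Phi^c=\{\theta_U\mid U\in\tau^c\}$, where $\Dom(\theta_U)=U$ and $\theta_U(x)(i)=R_{K_i}(x)\cap U$;
\item $V^c(p)=\{x\in X^c\mid p\in x\}$.
\end{itemize}
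\end{definition}

The family $\tau^c$ is closed under all unions and intersections. By Lemma~\ref{lem:rel}(2), $R_{\intr}(x)$ is the least open neighbourhood of $x$, and the classes of each $R_{K_i}$ are open. Also $\theta_U|_W=\theta_{U\cap W}$. So this is an Alexandrov topo-model as soon as $X^c\neq\emptyset$, which will be the case when we use it. For open $U$ and $x\in U$, the clauses for $K_i$ and $\intr$ take a common form:
\begin{equation}\label{eq:static}
(x,\theta_U)\models N\phi\quad\text{iff}\quad(y,\theta_U)\models\phi\text{ for all }y\in R_N(x)\cap U.
\end{equation}

\subsection{Labellings and their updates}

\begin{definition}
A \emph{labelling} of $U\in\tau^c$ is a map $\ell:U\to X^c$ such that, for all $x\in U$ and all $p$, $N$, $\phi$,
\begin{itemize}
\item[(L1)] $p\in\ell(x)$ iff $p\in x$;
\item[(L2)] $N\phi\in\ell(x)$ iff $\phi\in\ell(y)$ for all $y\in R_N(x)\cap U$.
\end{itemize}
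\end{definition}

By Lemma~\ref{lem:rel}(1), the identity is a labelling of $X^c$. Announcing $\alpha$ will replace a label $z$ by
\[
[\alpha]z=\{\phi\mid[\alpha]\phi\in z\}.
\]

\begin{lemma}\label{lem:ann}
Let $z$ be a maximal theory.
\begin{enumerate}
\item If $\intr(\alpha)\in z$, then $[\alpha]z$ is a maximal theory.
\item If $\intr(\alpha)\notin z$, then $[\alpha]\phi\in z$ for every $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (R2) and (R3), membership in $[\alpha]z$ obeys the truth tables for $\neg$ and $\wedge$. So $[\alpha]z$ contains exactly one of $\phi,\neg\phi$ and is closed under (DR1). It contains the theorems by (DR4). It is closed under (DR5) because $[\alpha]\xi$ is a necessity form whenever $\xi$ is.

(2) We use structural induction on $\phi$, for all $\alpha$ at once. If $\phi$ is $p$, $\neg\chi$ or $N\chi$, then (R1), (R2) or (R4/5) gives the claim outright. Conjunctions follow from (R3) and the hypothesis.

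Now assume the claim for $\chi$. Take any $\beta$ and put $\gamma=\neg[\alpha]\neg\intr(\beta)$. By (R2), $\gamma\notin z$, so $\intr(\gamma)\notin z$ by ($N$-T). The hypothesis gives $[\gamma]\chi\in z$, and (R6) gives $[\alpha][\beta]\chi\in z$. As $\beta$ was arbitrary, (DR5) with $\xi=[\alpha]\sharp$ also gives $[\alpha]\Box\chi\in z$.
\end{proof}

\begin{lemma}[Update Lemma]\label{lem:update}
Let $\ell$ be a labelling of $U$, and let $U'=\{x\in U\mid\intr(\alpha)\in\ell(x)\}$. Then $U'=\Int\{x\in U\mid\alpha\in\ell(x)\}$, and $\ell'(x)=[\alpha]\ell(x)$ defines a labelling of $U'$.
\end{lemma}

\begin{proof}
The equality is (L2) for $N=\intr$. In particular $U'$ is open. Let $x\in U'$. Then $\ell'(x)\in X^c$ by Lemma~\ref{lem:ann}(1), and (L1) passes from $\ell$ to $\ell'$ by (R1). For (L2),
\[
\begin{array}{lcll}
N\phi\in\ell'(x)&\text{iff}&N[\alpha]\phi\in\ell(x)&\text{by (R4/5)}\\
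&\text{iff}&[\alpha]\phi\in\ell(y)\text{ for all }y\in R_N(x)\cap U\quad&\text{by (L2) for }\ell\\
&\text{iff}&\phi\in\ell'(y)\text{ for all }y\in R_N(x)\cap U'.&
\end{array}
\]
The last step holds because $[\alpha]\phi\in\ell(y)$ for every $y\in U\setminus U'$, by Lemma~\ref{lem:ann}(2).
\end{proof}

\subsection{Completeness of $\EL$, $\PAL$ and $\APAL$}

\begin{lemma}[Truth Lemma]\label{lem:truth}
Let $\phi$ be a formula. For every open $U$, every labelling $\ell$ of $U$ and every $x\in U$,
\[
(x,\theta_U)\models\phi\quad\text{iff}\quad\phi\in\ell(x).
\]
\end{lemma}

\begin{proof}
Call $\phi$ \emph{good} if the statement holds for it. Variables are good by (L1). Negation and conjunction preserve goodness because labels are maximal theories. Each $N$ preserves it by \eqref{eq:static} and (L2).

\textbf{Case $[\alpha]\phi$.} Suppose that $\alpha$ and $\phi$ are good. Given $U$, $\ell$ and $x$, take $U'$ and $\ell'$ from Lemma~\ref{lem:update}. Since $\alpha$ is good, $\Int\br{\alpha}^{\theta_U}=U'$, and so $(\theta_U)^\alpha=\theta_{U'}$. If $x\notin U'$, then $[\alpha]\phi$ is vacuously true at $(x,\theta_U)$, and it belongs to $\ell(x)$ by Lemma~\ref{lem:ann}(2). If $x\in U'$, then, since $\phi$ is good,
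\[
(x,\theta_U)\models[\alpha]\phi\quad\text{iff}\quad(x,\theta_{U'})\models\phi\quad\text{iff}\quad\phi\in\ell'(x)\quad\text{iff}\quad[\alpha]\phi\in\ell(x).
\]
By structural induction, the cases so far show that all $\Box$-free formulas are good.

\textbf{Case $\Box\phi$.} Suppose that $\phi$ is good. Every $\psi\in\cL_{\PAL}$ is good, so $[\psi]\phi$ is good by the previous case. By \eqref{eq:box} for $\ell(x)$ and the semantics of $\Box$, the formula $\Box\phi$ is good.

Thus every constructor preserves goodness, and all formulas are good.
\end{proof}

\begin{theorem}\label{thm:main}
Each of $\EL$, $\PAL$ and $\APAL$ is complete for the class of all topo-models. More strongly, if $\Gamma\nvdash\phi$, then some situation in an Alexandrov topo-model satisfies all of $\Gamma$ and falsifies $\phi$.
\end{theorem}

\begin{proof}
Suppose $\Gamma\nvdash\phi$. Some theory includes $\Gamma$ and omits $\phi$, and by Lemma~\ref{lem:lind} so does some $x\in X^c$. By Lemma~\ref{lem:truth} for the identity labelling, the formulas true at $(x,\theta_{X^c})$ are exactly those in $x$. Taking $\Gamma=\emptyset$ shows that a formula valid in all topo-models is a theorem.
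\end{proof}

\section{Comparison to other work}\label{sec:other}

The closest proofs are those of \cite{dko} and \cite{simple}. Our detailed remarks refer to their arXiv versions. Both define a weighted size and a $\Box$-depth, order formulas lexicographically, and verify inequalities for the reduction axioms. Both then split the announcement case of the Truth Lemma into seven subcases, which rely on the validity of those axioms. In addition, \cite{dko} generates its topology from a subbase, needs a separate derivation for the interior case, and treats $\PAL$ by a translation with another measure.

The present proof has no measure, translation or subbase, and uses neither soundness nor replacement of equivalents. All that remains of the subinduction is Lemma~\ref{lem:ann}(2), a syntactic fact about announcements that cannot be made. It is also the only place where (R6) is used.

Two delicate steps of \cite{dko} disappear as a result. First, its case $[\psi]\Box\sigma$ requires $[\psi][\eta]\sigma$ to precede $[\psi]\Box\sigma$. With the measure as printed this fails for $\psi=\Box p$ and $\eta=\sigma=p$: both depths are $1$, and the sizes are $22$ and $10$. (It can be repaired by summing depths in the announcement clause.) Second, its interior case extracts a finite set of premises from a derivation, and is then reused for $\APAL$, where the infinitary rule makes a further argument necessary. Here Lemma~\ref{lem:rel}(1) covers $\intr$ just as it covers $K_i$.

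Several ingredients are borrowed. Necessity forms and theories come from Goldblatt \cite{goldblatt} by way of \cite{apal}, and Lemma~\ref{lem:lind} is the usual argument in the style of Rasiowa and Sikorski \cite{rs}. Lemma~\ref{lem:rel} and the topology of a preorder are standard in modal logic; see \cite{space} for the latter. The theories $[\alpha]z$ occur in \cite{apal}. In \cite{simple} one finds the relational version of Lemma~\ref{lem:ann}(1) and a commutation law for $K_i$ and $[\alpha]$ on theories, although the Truth Lemma there is not built on them. Wang and Cao \cite{wangcao} prove completeness of public announcement logic without reduction, by treating announcements as transitions in the canonical model.

The idea of generalizing the Truth Lemma over updates is already in \cite{apal}, whose statement concerns the restriction of the canonical model by a sequence of announced formulas. That restriction depends on the \emph{truth} of those formulas, about which the induction hypothesis says nothing. This caused an error, explained in \cite{simple}, which Balbiani \cite{putting} repaired with a measure that includes the sequence. Our contribution is to quantify over labellings instead. Neither their definition nor the Update Lemma mentions truth, so no hypothesis about earlier announcements is needed.

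\section{Conclusions}

The three completeness theorems of \cite{dko} follow from a standard canonical model and one fact about it: labellings are closed under announcements. By Proposition~\ref{prop:sound} and Theorem~\ref{thm:main}, the theorems of $\APAL$ are exactly the formulas valid in all Alexandrov topo-models.

Axiom ($K$-5) was used only to make $R_{K_i}$ symmetric. Without it, the same proof gives completeness for models in which $y\in\theta(x)(i)$ is only required to imply $\theta(y)(i)\subseteq\theta(x)(i)$. Versions of the logics with $S4$ knowledge are studied in \cite{dkojournal}. It would be natural to try labellings on other quantified announcement logics whose completeness proofs rest on a complexity measure.

\end{document}
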